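\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Max-Min Greedy Matching Beyond Three Fifths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In max-min greedy matching, a designer who knows a bipartite graph $G(U,V;E)$
with a perfect matching announces a priority order $\pi$ on $V$. An adversary
then decides in which order the vertices of $U$ arrive, and each of them takes
its first free neighbor under $\pi$. Any $\pi$ matches half of the vertices.
Eden, Feige and Feldman proved that a well chosen $\pi$ matches a fraction
$22/43\approx 0.5116$ of them, and it is known that more than $2/3$ cannot be
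guaranteed.

We give a deterministic polynomial time algorithm that finds, in every such
graph, an order that matches a fraction at least $0.602$ of the vertices
against every arrival order. The algorithm builds an infinite periodic schedule
of $V$ and obtains $\pi$ by cutting the schedule at a suitable point. We also
show that in $d$-regular graphs a fraction $1-1/e-O(1/\sqrt d)$ can be
guaranteed.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider a seller who knows which items each buyer would be happy to receive.
Each buyer wants a single item, and takes the cheapest acceptable one that is
still for sale. The seller posts prices once and has no control over the order
in which buyers show up. Since the prices matter only through the order that
they induce on the items, the seller faces the following combinatorial problem,
studied by Eden, Feige and Feldman~\cite{EFF}.

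\vspace{0.1in}
\noindent {\bf Max-min greedy matching.}
The input is a bipartite graph $G(U,V;E)$ that has a perfect matching, with
$|U|=|V|=n$. We refer to $U$ as the {\em buyers} and to $V$ as the {\em items},
and write $N(\cdot)$ for neighborhoods. Given permutations $\pi$ of $V$ and
$\sigma$ of $U$, the buyers are processed in the order $\sigma$, and each
receives its first unmatched neighbor under $\pi$, if it has one. Call the
resulting matching $M_G[\sigma,\pi]$, and put
\[
\rho(G)=\frac1n\max_\pi\min_\sigma |M_G[\sigma,\pi]|,
\qquad \rho=\inf_G\rho(G).
\]

The bound $\rho\ge 1/2$ is immediate, because a greedy matching is maximal, and
the cycle on six vertices gives $\rho\le 2/3$~\cite{CEFF}. The main theorem
of~\cite{EFF} is that $\rho\ge\frac12+\frac1{86}$, with $\pi$ computable in
polynomial time. The difficulty of the problem is that $\sigma$ may depend on
$\pi$. Against a fixed $\sigma$, a uniformly random $\pi$ matches $(1-1/e)n$
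items in expectation~\cite{KVV}. Against an adversary who sees it, the same
random $\pi$ may match only $(1/2+o(1))n$ items~\cite{EFF}.

\subsection{Our Results and Open Problems}

Our main result is the following.

\vspace{0.1in}
\noindent {\bf Theorem~\ref{thm:main} [main theorem]:}
$\rho\ge 0.602$. A permutation $\pi$ with this guarantee can be found in
deterministic polynomial time.
\vspace{0.1in}

We certify the quality of $\pi$ by a system of payments from buyers to items.
Whether payments are feasible depends on $\pi$, and adjusting $\pi$ changes the
feasible payments discontinuously. This obstructs a direct fixed point argument.
We get around it by listing infinitely many copies of the items in a round robin
order that never changes, and adjusting only the positions of the copies on the
real line. Payments then vary continuously and monotonically, and Hall's
condition lets us balance them. Finally we pick a point of the line and keep,
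for each item, one of its two copies around that point. The retained copies may
come from very different rounds, and in this way $\pi$ adapts to the graph.

The same certificate gives a stronger bound in regular graphs of large degree,
for which~\cite{EFF} proves $5/9-O(1/\sqrt d)$.

\vspace{0.1in}
\noindent {\bf Theorem~\ref{thm:regular} [regular graphs]:}
Every $d$-regular bipartite graph has $\rho(G)\ge 1-1/e-1.26/\sqrt d$.
\vspace{0.1in}

\noindent {\bf Main open problem.}
We do not determine $\rho$. The natural target for our approach is
$1-1/e\approx0.632$, which is the most that our certificate could yield (see the
remark in Section~\ref{sec:regular}). For general graphs we fall short of it by
about $0.03$, because some payments are lost at the point where the line is cut.
Is $\rho\ge 1-1/e$?

\subsection{Related Work}

The question arises from the study of posted prices by Feldman, Gravin and
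Lucier~\cite{FGL} and by Cohen-Addad et al.~\cite{CEFF}. The proof in~\cite{EFF}
takes the best of four permutations derived from a path cover of an auxiliary
directed graph. The general lower bound was revisited in the thesis of
Rakhmatullin~\cite{Rak}, joint work with Pashkovich, which constructs an order in
linear time; to our knowledge the guarantee obtained there is $5/9$. Chan, Tang
and Xue~\cite{CTX} studied the hardness of the adversary's problem. They also
introduced a fractional variant, in which items are divisible and a round robin
strategy achieves $1-1/e$ when the granularity is large enough. In our setting
items are indivisible, and only one copy of each item survives from the round
robin.

Several ingredients of our proof have antecedents. Exponential prices, and the
splitting of each matched edge into revenue and utility, come from the analyses
of {\sc Ranking} by Devanur, Jain and Kleinberg~\cite{DJK} and by Eden, Feldman,
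Fiat and Segal~\cite{EFFS}. The idea of arranging elements periodically, and
pushing them forward until a Hall type condition stops the process, is borrowed
from the work of van den Heuvel and Thomass\'e on cyclic orderings of
matroids~\cite{HT}. The rule by which a copy collects what its neighbors have
accumulated resembles Phragm\'en's sequential voting rule (see~\cite{BFJL}). The
proof of the main theorem does not use results from any of these papers.

\section{Proof of Main Result}
\label{sec:main}

We write $a^+=\max\{a,0\}$, and $w>_\pi v$ if $w$ comes after $v$ in $\pi$.

A {\em payment system} assigns a number $\lambda_{uv}\ge0$ to every edge
$(u,v)$. Given $\pi$, define the {\em price} of an item $v$ and the {\em excess}
of a buyer $u$ by
\[
p_v=\sum_{u\in N(v)}\lambda_{uv},
\qquad
\Delta_u=\max_{v\in N(u)}
\Big(p_v+\sum_{w\in N(u):\,w>_\pi v}\lambda_{uw}-1\Big)^+ .
\]
These quantities serve only to bound the size of the matching. In particular,
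$\pi$ need not be sorted by price.

\begin{lemma}[Certificate]
\label{lem:certificate}
For every $\pi$, every payment system and every $\sigma$,
\[
|M_G[\sigma,\pi]|\ \ge\ \sum_{v\in V}p_v-\sum_{u\in U}\Delta_u .
\]
\end{lemma}

\begin{proof}
Let $M=M_G[\sigma,\pi]$. If an item $w$ is unmatched and $u\in N(w)$, then $w$
was free when $u$ arrived, so $u$ is matched to an item that precedes $w$. Hence
the total price of the unmatched items is at most
$\sum_{(u,v)\in M}\sum_{w\in N(u):\,w>_\pi v}\lambda_{uw}$. Adding the prices of
the matched items gives $\sum_v p_v\le\sum_{(u,v)\in M}(1+\Delta_u)$.
\end{proof}

It remains to construct a permutation and payments with large total price and
negligible excess. Throughout we use the parameters
\[
c=0.602,\qquad \eps=\frac{10^{-6}}{n},\qquad \eta=\frac{\eps}{n},\qquad
\Lambda=\lceil\ln(1/\eps)\rceil+1 .
\]

\subsection{A Periodic Schedule}

Number the items arbitrarily, so that $V=\{1,\ldots,n\}$. Each item $v$ has a
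{\em copy} $(v,k)$ in every {\em round} $k\in\mathbb Z$. Copy $(v,k)$
{\em precedes} copy $(w,l)$ if $k<l$, or if $k=l$ and $v<w$. A {\em schedule} is
a vector $\tau\in[0,\infty)^V$, and it gives the copy $(v,k)$ the {\em position}
$\tau_v+k$. Precedence does not depend on $\tau$, and it need not agree with the
order of the positions.

For an edge $(u,v)$ let
\[
a_{uv}=\max_{w\in N(u)}\big(\tau_w-\mathbf 1[w\ge v]\big),
\qquad x_{uv}=(\tau_v-a_{uv})^+ .
\]
Thus $a_{uv}+k$ is the largest position among the copies of neighbors of $u$
that precede $(v,k)$. The {\em cell} of $(v,k)$ at $u$ is the possibly empty
interval $(a_{uv}+k,\ \tau_v+k]$, and its length is $x_{uv}$. One may picture
$u$ scanning the copies of its neighbors in order of precedence and recording
the largest position seen so far. A copy that raises the record receives the
interval between the old record and the new one.

\begin{proposition}
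\label{prop:cells}
The following hold for every schedule, every buyer $u$ and all $v,w\in N(u)$.
\begin{enumerate}
\item[(a)] If $(v,k)$ precedes $(w,l)$, then the cell of $(w,l)$ at $u$ is
contained in $(\tau_v+k,\infty)$. In particular, the cells at $u$ are pairwise
disjoint.
\item[(b)] $\sum_{v'\in N(u)}x_{uv'}=1$.
\item[(c)] If $x_{uv}>0$, then $\tau_w<\tau_v+1$.
\item[(d)] Increasing $\tau_v$ by $\delta>0$ increases $x_{uv}$ by at most
$\delta$, and does not increase $x_{uw}$ if $w\ne v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) holds because $a_{uw}+l\ge\tau_v+k$. For (b), the record of $u$ at the
end of round $k$ is $k+\max_{v'\in N(u)}\tau_{v'}$. So it grows by exactly $1$
during a round, and the numbers $x_{uv'}$ are its increments. Part (c) follows
from $a_{uv}\ge\tau_w-1$. Part (d) holds because $a_{uv}$ and $a_{uw}$ are
nondecreasing in every coordinate of $\tau$.
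\end{proof}

Define the {\em rate} and the {\em mass} of an item $v$ by
\[
L_v=\eta\,\tau_v,\qquad m_v=\sum_{u\in N(v)}\big(1-e^{-L_vx_{uv}}\big).
\]
To interpret these, let a target price grow along the line in proportion to
$e^{L_vz}$, and let each cell of a copy of $v$ pay the amount by which the
target grows across the cell. Then $m_v$ is the fraction of its target price
that the copy collects, and we want this fraction to be close to $1$. Different
parts of the graph may need different rates. Tying the rate to $\tau_v$ allows
for this, while items whose coordinates are close have almost the same rate.

\begin{lemma}[Balancing]
\label{lem:balance}
One can compute in polynomial time a schedule in which every item $v$ satisfies
$1-3\eps\le m_v\le 1$ and $0<L_v\le\Lambda$.
\end{lemma}

\begin{proof}
Call a schedule {\em light} if $m_v\le1-\eps$ for all $v$. We first show that in
a light schedule all rates are at most $\Lambda$.

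Sort the items by decreasing $\tau_v$, and let $S$ be the longest initial
segment in which consecutive values differ by less than $1$. Then
$\tau_v\ge\tau_w+1$ whenever $v\in S$ and $w\notin S$. By
Proposition~\ref{prop:cells}(b,c), every $u\in N(S)$ satisfies
$\sum_{v\in S\cap N(u)}x_{uv}=1$. Let $L^*=\min_{v\in S}L_v$. By concavity,
$1-e^{-L_vx}\ge x(1-e^{-L^*})$ for $v\in S$ and $x\in[0,1]$. Summing over the
edges incident to $S$ and using Hall's condition,
\[
(1-\eps)|S|\ \ge\ \sum_{v\in S}m_v\ \ge\ (1-e^{-L^*})|N(S)|
\ \ge\ (1-e^{-L^*})|S| .
\]
Hence $L^*\le\ln(1/\eps)$, and the largest rate is at most
$L^*+\eta n\le\Lambda$.

The algorithm starts from $\tau=0$, where all masses are $0$. In each step it
estimates all masses to within $\eps/2$. If the estimate of some $m_v$ is below
$1-\frac52\eps$, it increases one such $\tau_v$ by
$\delta=\eps/(n(\Lambda+1))$. Otherwise it stops.

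We claim that the schedule stays light. Consider a step that increases $\tau_v$
in a light schedule. By Proposition~\ref{prop:cells}(d), the masses of the other
items do not increase. Using primes for the new values,
\[
L_v'x_{uv}'-L_vx_{uv}=\eta\delta\,x_{uv}'+L_v(x'_{uv}-x_{uv})
\le(1+\Lambda)\delta=\eps/n .
\]
So $m_v$ increases by at most $\eps$. It was below $1-2\eps$ before the step,
which proves the claim.

Consequently no coordinate ever exceeds $\Lambda/\eta$, and the algorithm stops
within $n\Lambda/(\eta\delta)$ steps, a polynomial number. At that point all
masses are at least $1-3\eps$, and in particular all rates are positive.
\end{proof}

\subsection{Cutting the Schedule}

Fix the schedule given by Lemma~\ref{lem:balance}, and let $\theta\in[0,1)$.
Every item has exactly one copy with position in $(\theta-1,\theta]$, its
{\em inner} copy, and exactly one with position in $(\theta,\theta+1]$, its
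{\em outer} copy. A {\em selection} at $\theta$ chooses one of these two copies
for each item. Let
\[
P_v(z)=e^{-L_v(\theta-z)^+}.
\]
This target price grows at rate $L_v$ up to the point $\theta$, and equals $1$
from there on. A selection determines a permutation and a payment system:
\begin{itemize}
\item $\pi$ lists the items in the order of precedence of their selected copies;
\item $\lambda_{uv}$ is the increase of $P_v$ across the cell at $u$ of the
selected copy of $v$.
\end{itemize}
If the outer copy of $v$ has position $\theta+r$, where $r\in(0,1]$, then $p_v$
equals
\begin{equation}
\label{eq:prices}
p_v^{\rm in}=m_v\,e^{L_v(r-1)}
\qquad\text{or}\qquad
p_v^{\rm out}=\sum_{u\in N(v)}\big(1-e^{L_v(r-x_{uv})}\big)^+,
\end{equation}
according to whether the inner or the outer copy is selected. Neither expression
depends on the choices made for other items.

\begin{lemma}
\label{lem:excess}
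For every $\theta$ and every selection at $\theta$, every buyer has excess at
most $2\eta$.
\end{lemma}

\begin{proof}
Fix an edge $(u,v)$. Let $(v,k)$ be the selected copy of $v$, and let
$z=\tau_v+k>\theta-1$ be its position. If this copy is inner, then
$p_v=m_vP_v(z)$. If it is outer, then $p_v\le m_v$ and $P_v(z)=1$. In both cases
$p_v\le P_v(z)$.

Now let $w\in N(u)$ satisfy $w>_\pi v$ and $\lambda_{uw}>0$, and let $(w,l)$ be
its selected copy. Since $x_{uw}>0$, Proposition~\ref{prop:cells}(c) gives
$\tau_v<\tau_w+1$. Since $l\ge k$ and $\tau_w+l\le\theta+1<\tau_v+k+2$, we also
have $\tau_w<\tau_v+2$. Therefore $|L_w-L_v|\le2\eta$. For fixed $t\ge0$, the
function $L\mapsto Le^{-Lt}$ has derivative $(1-Lt)e^{-Lt}\in[-1,1]$ on
$[0,\infty)$. It follows that $P_w'\le P_v'+2\eta$ on $(-\infty,\theta)$. On
$(\theta,\infty)$ both derivatives vanish.

By Proposition~\ref{prop:cells}(a), the cells at $u$ of the selected copies of
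all these items $w$ are disjoint subsets of $(z,\infty)$. Integrating over them,
\[
\sum_{w\in N(u):\,w>_\pi v}\lambda_{uw}
\ \le\ 1-P_v(z)+2\eta(\theta-z)^+\ \le\ 1-p_v+2\eta . \qedhere
\]
\end{proof}

\subsection{The Expected Price}

We will choose $\theta$ uniformly at random and let each item select the copy
with the higher price. The inner copy alone has expected price about
$(1-e^{-L_v})/L_v$, which suffices when $L_v\le1.11$. For an item with a larger
rate there is a tradeoff. If its cells are long, its outer copy is valuable. If
they are short, it uses less than its share of the total cell length.
Lemma~\ref{lem:item} quantifies this tradeoff by means of a multiplier
$\beta(L)$.

For $y\in[0,1)$ let
\[
H(y)=-\ln(1-y)-y=\int_0^1\frac{(y-s)^+}{(1-s)^2}\,ds .
\]
The multiplier is supplied by the following calculus lemma, which is proved in
Appendix~\ref{sec:calculus}.

\begin{lemma}
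\label{lem:calculus}
There is a nondecreasing, $1000$-Lipschitz function $\beta:(0,\infty)\to[0,1]$
such that the following hold for every $L>0$, where $q=e^{-L}$.
\begin{enumerate}
\item[(i)] If $q>0.33$, then $\beta(L)=0$ and $1-q\ge cL$.
\item[(ii)] If $q\le0.33$, then for every $s\in[0,1-2q]$,
\[
\beta(L)H(q+s)-H(s)\ \le\ 1-q-cL+\beta(L)(L-1).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:item}
Let $L>0$ and $x_1,\ldots,x_d\in[0,1]$ satisfy $\sum_j(1-e^{-Lx_j})\le1$. Then
\[
\int_0^1\max\Big\{e^{L(r-1)},\ \sum_j\big(1-e^{L(r-x_j)}\big)^+\Big\}\,dr
\ \ge\ c+\beta(L)\Big(\sum_jx_j-1\Big).
\]
\end{lemma}

\begin{proof}
Denote the integral by $J$. Put $q=e^{-L}$, $\beta=\beta(L)$,
$y_j=1-e^{-Lx_j}\in[0,1-q]$, and
\[
\phi(s)=\sum_j(y_j-s)^+ .
\]
Under the substitution $s=1-e^{-Lr}$, the two terms in the maximum become
$q/(1-s)$ and $\phi(s)/(1-s)$, and $L\,dr=ds/(1-s)$. Since $\phi$ vanishes on
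$[1-q,1]$,
\begin{equation}
\label{eq:J}
LJ=1-q+\int_0^1\frac{(\phi(s)-q)^+}{(1-s)^2}\,ds .
\end{equation}
If $q>0.33$, the claim now follows from Lemma~\ref{lem:calculus}(i). So assume
that $q\le0.33$.

From $Lx_j=y_j+H(y_j)$ and $\sum_jy_j\le1$ we get
\begin{equation}
\label{eq:length}
L\sum_jx_j\le1+\int_0^1\frac{\phi(s)}{(1-s)^2}\,ds .
\end{equation}
Let $\psi(a)=\beta a-(a-q)^+$. Combining \eqref{eq:J} and \eqref{eq:length},
\begin{equation}
\label{eq:combined}
LJ-\beta L\Big(\sum_jx_j-1\Big)\ \ge\
1-q+\beta(L-1)-\int_0^1\frac{\psi(\phi(s))}{(1-s)^2}\,ds .
\end{equation}

We bound the last integral by comparison with the case of a single cell. Let
$s_0$ be the smallest $s\ge0$ with $\phi(s)\le q$. We claim that $s_0\le1-2q$.
This is clear if $s_0=0$. Otherwise $\phi(s_0)=q$, and there are two cases. If
exactly one $y_j$ exceeds $s_0$, then $s_0=y_j-q\le1-2q$. If at least two do,
then $q=\phi(s_0)\le1-2s_0$, so $s_0\le(1-q)/2\le1-2q$, using $q\le1/3$.

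The function $\phi$ is continuous and nonincreasing, and its slope is at most
$-1$ wherever it is positive. Hence
\[
\phi(s)\ge q+s_0-s\ge q\quad\text{for }0\le s<s_0,
\qquad
\phi(s)\le(q+s_0-s)^+\le q\quad\text{for }s\ge s_0 .
\]
As $0\le\beta\le1$, the function $\psi$ is nondecreasing on $[0,q]$ and
nonincreasing on $[q,\infty)$. So $\psi(\phi(s))\le\psi((q+s_0-s)^+)$ for all
$s\ge0$, and
\[
\int_0^1\frac{\psi(\phi(s))}{(1-s)^2}\,ds\ \le\ \beta H(q+s_0)-H(s_0).
\]
By Lemma~\ref{lem:calculus}(ii), the right hand side of \eqref{eq:combined} is
therefore at least $cL$. Dividing by $L$ completes the proof.
\end{proof}

The correction terms in Lemma~\ref{lem:item} may be negative for individual
items. The perfect matching ensures that their sum is essentially nonnegative.

\begin{lemma}
\label{lem:hall}
Let $X_v=\sum_{u\in N(v)}x_{uv}$. Then
$\sum_{v\in V}\beta(L_v)(X_v-1)\ge-1000\eps$.
\end{lemma}

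\begin{proof}
Let $\mu(u)$ be the partner of $u$ in a fixed perfect matching. By
Proposition~\ref{prop:cells}(b),
\[
\sum_{v\in V}\beta(L_v)(X_v-1)
=\sum_{u\in U}\sum_{v\in N(u)}x_{uv}\big(\beta(L_v)-\beta(L_{\mu(u)})\big).
\]
If $x_{uv}>0$, then $L_{\mu(u)}<L_v+\eta$ by Proposition~\ref{prop:cells}(c).
Since $\beta$ is nondecreasing and $1000$-Lipschitz, this gives
$\beta(L_v)-\beta(L_{\mu(u)})\ge-1000\eta$. The numbers $x_{uv}$ sum to $n$, and
$\eta n=\eps$.
\end{proof}

\begin{thm}
\label{thm:main}
There is a deterministic polynomial time algorithm that, given a bipartite graph
$G(U,V;E)$ with a perfect matching of size $n$, outputs a permutation $\pi$ of
$V$ such that $|M_G[\sigma,\pi]|\ge0.602\,n$ for every permutation $\sigma$ of
$U$. In particular, $\rho\ge0.602$.
\end{thm}

\begin{proof}
Compute the schedule of Lemma~\ref{lem:balance}, and let
$\Phi(\theta)=\sum_v\max\{p_v^{\rm in},p_v^{\rm out}\}$. If $\theta$ is uniform
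in $[0,1)$, then for each item the number $r$ in \eqref{eq:prices} is uniform in
$(0,1]$. Since $1-3\eps\le m_v\le1$, Lemma~\ref{lem:item} gives
\[
\E\big[\max\{p_v^{\rm in},p_v^{\rm out}\}\big]\ \ge\ c+\beta(L_v)(X_v-1)-3\eps .
\]
By Lemma~\ref{lem:hall}, $\E[\Phi(\theta)]\ge cn-3\eps n-1000\eps$.

A good $\theta$ can be found deterministically. Both expressions in
\eqref{eq:prices} are $n\Lambda$-Lipschitz in $r$. Their maximum equals $m_v$
both at $r=0$ and at $r=1$, so it does not jump when $\theta$ passes the
position of a copy. Hence $\Phi$ is $n^2\Lambda$-Lipschitz. We try every
multiple $\theta\in[0,1)$ of $\eps/(n^2\Lambda)$, evaluate the expressions in
\eqref{eq:prices} to within $\eps/n$, select for each item the copy with the
larger estimate, and keep the $\theta$ with the largest estimated total. This
takes polynomial time and yields a selection with
$\sum_vp_v\ge\sup_\theta\Phi(\theta)-3\eps$.

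Let $\pi$ be the permutation of this selection. By Lemma~\ref{lem:excess} the
total excess is at most $2\eta n=2\eps$. By Lemma~\ref{lem:certificate}, for
every $\sigma$,
\[
|M_G[\sigma,\pi]|\ \ge\ cn-3\eps n-1005\eps\ \ge\ cn-1008\cdot10^{-6}
\ >\ cn-\frac1{500}.
\]
Both $|M_G[\sigma,\pi]|$ and $cn=301n/500$ are integer multiples of $1/500$, so
$|M_G[\sigma,\pi]|\ge cn$.
\end{proof}

\section{Regular Graphs}
\label{sec:regular}

In a regular graph of large degree no schedule is needed. It is enough to draw
the random prices of~\cite{DJK,EFFS} and divide each price equally among the
neighbors of the item.

\begin{thm}
\label{thm:regular}
Let $G$ be a $d$-regular bipartite graph with $d\ge1$, and let $\pi$ be a
uniformly random permutation of $V$. Then
\[
\rho(G)\ \ge\ \frac1n\,\E_\pi\Big[\min_\sigma|M_G[\sigma,\pi]|\Big]
\ \ge\ 1-\frac1e-\frac{1.26}{\sqrt d}.
\]
\end{thm}

\begin{proof}
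Draw independent uniform numbers $t_v\in[0,1]$ and let $\pi$ list the items by
decreasing $t_v$. Set $\lambda_{uv}=e^{-t_v}/d$, so that $p_v=e^{-t_v}$ and
$\E[p_v]=1-1/e$. For a buyer $u$, let $F_u(t)$ be the fraction of items
$w\in N(u)$ with $t_w<t$, and let $D_u=\sup_{t\in[0,1]}|F_u(t)-t|$. For every
$t\in[0,1]$,
\[
\sum_{w\in N(u):\,t_w<t}\lambda_{uw}
=e^{-t}F_u(t)+\int_0^te^{-s}F_u(s)\,ds\ \le\ 1-e^{-t}+D_u .
\]
Taking $t=t_v$ for $v\in N(u)$ shows that $\Delta_u\le D_u$ almost surely. The
Dvoretzky--Kiefer--Wolfowitz inequality, in the form proved by
Massart~\cite{Massart}, states that $\Pr[D_u>z]\le2e^{-2dz^2}$ for all $z>0$.
Integrating over $z$ gives $\E[D_u]\le1.26/\sqrt d$. Now apply
Lemma~\ref{lem:certificate}, whose bound holds for all $\sigma$ simultaneously,
and take expectations.
\end{proof}

\noindent {\bf Remark.}
Lemma~\ref{lem:certificate} cannot certify a universal constant larger than
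$1-1/e$. Take any permutation and payment system on $K_{n,n}$. Let $R_j$ be the
total price of the last $j$ items, and let $\bar\Delta$ be the average excess.
Averaging the definition of the excess over the buyers gives
$R_{j+1}-R_j+R_j/n\le1+\bar\Delta$. Hence
$R_n\le n(1+\bar\Delta)(1-(1-1/n)^n)$, and the certified bound
$R_n-n\bar\Delta$ is at most $n(1-(1-1/n)^n)$.

\appendix
\section*{APPENDIX}

\section{Proof of Lemma~\ref{lem:calculus}}
\label{sec:calculus}

For $b\in[0,c]$ let
\[
f_b(q,s)=1-q-b+(c-b)\ln q-bH(q+s)+H(s).
\]
Inequality (ii) says that $f_{\beta(L)}(q,s)\ge0$. For $0<q\le0.33$, call $b$
{\em valid at} $q$ if $f_b(q,s)\ge0$ for all $s\in[0,1-2q]$. Since $f_b$ is
affine in $b$, the values that are valid at a given $q$ form an interval.

The ratio $(1-q)/\ln(1/q)=\int_0^1q^t\,dt$ is increasing in $q$, and exceeds
$0.603$ at $q=0.329$. This gives the inequality in (i). As $H\ge0$, it also
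shows that $b=0$ is valid on $[0.329,0.33]$.

We next show that each value $b$ in the table below is valid at every positive
$q\in[q_-,q_+]$. For fixed $s$ the function $f_b$ is concave in $q$, because
$b\le c$ and $H$ is convex. So it suffices to check that $f_b\ge0$ on three
sides of the region $\{q_-\le q\le q_+,\ 0\le s\le1-2q\}$, namely $s=1-2q$,
$q=q_-$ and $q=q_+$.

On the first side, $f_b$ simplifies to
\[
g_b(q)=f_b(q,1-2q)=(1-c)\ln(1/q)+(1-b)q-\ln2 .
\]
This is decreasing for $q\le0.33$, since $(1-c)/q>1$ there. So we only need
$g_b(q_+)\ge0$.

On the other two sides $q$ is fixed, and
\[
\frac{\partial f_b}{\partial s}=\frac{(1-b)\,s\,(1-q-s)-bq}{(1-s)(1-q-s)} .
\]
The numerator is a concave quadratic in $s$, negative at $s=0$ when $q>0$. If it
has no real root, then $f_b$ is decreasing in $s$ and its minimum is $g_b(q)$.
Otherwise $f_b$ decreases up to the smaller root
\[
s_b(q)=\frac{1-q}2-\sqrt{\frac{(1-q)^2}4-\frac{bq}{1-b}}\,,
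\]
increases up to the larger root, and then decreases again. In that case its
minimum on $[0,1-2q]$ is at least $\min\{h_b(q),g_b(q)\}$, where
$h_b(q)=f_b(q,s_b(q))$.

The verification is thus reduced to the ten evaluations in the last three
columns of the following table. These entries are rounded down. The roots are
shown to four decimal places for convenience.

\begin{center}
\begin{tabular}{c|cc|cc|ccc}
$b$ & $q_-$ & $q_+$ & $s_b(q_-)$ & $s_b(q_+)$
    & $h_b(q_-)$ & $h_b(q_+)$ & $g_b(q_+)$\\
\hline
$0.21$  & $0.309$ & $0.33$ & $0.1525$ & $0.1785$ & $0.0005$ & $0.0011$ & $0.0088$\\
$0.24$  & $0.289$ & $0.31$ & $0.1681$ & $0.1996$ & $0.0006$ & $0.0003$ & $0.0085$\\
$0.30$  & $0.209$ & $0.29$ & $0.1369$ & $0.3133$ & $0.0049$ & $0.0023$ & $0.0025$\\
$0.602$ & $0$     & $0.21$ & --       & --       & --       & --       & $0.0115$
\end{tabular}
\end{center}

In the last row the quadratic has no real root at $q_+=0.21$. Also, $b=c$ in
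that row, so the term with $\ln q$ is absent. Hence $f_b$ extends continuously
to $q_-=0$, where it equals $(1-c)(1+H(s))>0$ for all $s\in[0,1)$.

Finally, define $\beta$ as a function of $q=e^{-L}$ by
\[
\beta=\begin{cases}
0     & \text{if } 0.33\le q<1,\\
0.21  & \text{if } 0.31\le q\le0.329,\\
0.24  & \text{if } 0.29\le q\le0.309,\\
0.30  & \text{if } 0.21\le q\le0.289,\\
0.602 & \text{if } 0<q\le0.209,
\end{cases}
\]
and interpolate linearly in $q$ across the four gaps of width $0.001$. In each
gap both neighboring values are valid, and hence so is the interpolated value.
This proves (i) and (ii). The function is nonincreasing and $1000$-Lipschitz in
$q$. Since $-1\le dq/dL<0$, it is nondecreasing and $1000$-Lipschitz in $L$.
\qed

\end{document}
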